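\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssym, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\title{The F\"uredi--Kahn--Seymour Conjecture\\ for Edges of Size at Least Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The F\"uredi--Kahn--Seymour conjecture, which dates from 1993, says that every
edge-weighted hypergraph has a matching $M$ for which
$\sum_{e \in M}(|e|-1+1/|e|)w(e)$ is at least the maximum weight of a fractional matching.
It is known for uniform hypergraphs, intersecting hypergraphs,
hypergraphs of rank three, and constant weights.
We prove it for all hypergraphs whose edges have at least eight vertices,
with arbitrary weights and arbitrarily mixed edge sizes.
More generally, in every hypergraph we obtain the conjectured coefficient
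for all edge sizes other than $3,4,5,6,7$.
The matching is found by a deterministic polynomial-time algorithm.
The five remaining coefficients are left open.
\end{abstract}

\section{Introduction}

A theorem of F\"uredi~\cite{F81} states that the fractional matching number of a
$k$-uniform hypergraph is at most
\begin{equation*}
h(k) := k - 1 + \frac{1}{k}
\end{equation*}
times its matching number. Projective planes show that this factor is best possible.
The theorem has been extended in two directions.

One direction is to put weights on the edges.
F\"uredi, Kahn, and Seymour~\cite{FKS93} proved that the factor $h(k)$ remains valid
for every non-negative weight function on a $k$-uniform hypergraph.

The other direction is to allow edges of different sizes.
The same authors proved that every hypergraph has a matching $M$ such that
$\sum_{e \in M}h(|e|)$ is at least the fractional matching number.

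They conjectured that the two extensions can be combined. That is,
for every hypergraph, every non-negative weight function $w$, and every fractional
matching $x$, some matching $M$ should satisfy
\begin{equation} \label{eq:fks}
\sum_{e \in M} h(|e|)\,w(e) \ge \sum_{e} w(e)x(e).
\end{equation}
With $|e|$ in place of $h(|e|)$, the inequality follows from the greedy algorithm.
To our knowledge, for hypergraphs with edges of unbounded size,
it was not known whether $|e|$ can be lowered by any absolute constant.

We prove \eqref{eq:fks} for every hypergraph that has no edge of size $3,4,5,6$, or $7$.
For an arbitrary hypergraph, we prove \eqref{eq:fks} after raising the coefficients
of these five sizes as follows, with all other coefficients unchanged
(Theorem~\ref{theorem:main}).
\begin{center}
\begin{tabular}{c|ccccc}
edge size & 3 & 4 & 5 & 6 & 7 \\ \hline
conjectured (rounded) & 2.33 & 3.25 & 4.20 & 5.17 & 6.14 \\
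proved here (rounded) & 3 & 3.72 & 4.60 & 5.48 & 6.36
\end{tabular}
\end{center}
Thus, we do not prove the conjecture in full.

Our algorithm resembles in outline the algorithm of Kamiyama~\cite{K20} for
super-stable common independent sets. There, each class of tied elements is handled as
one block, and independence is restored by deleting the tail of a circuit,
that is, its worst elements.
Here a tie is the set of all edges of one size, a circuit is a pair of intersecting
edges, and its tail is the edge of smaller current weight.
Two further ingredients are needed.
The first is a rounding lemma for a single tie that improves on $h(k)$ at edges whose
vertices are not fully loaded (Lemma~\ref{lemma:pick}).
The second shows that this improvement pays for the deleted tails
(Lemma~\ref{lemma:charge}).

\subsection{Related work}

Besides the two cases above, F\"uredi, Kahn, and Seymour~\cite{FKS93} proved
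\eqref{eq:fks} for intersecting hypergraphs.
Chan and Lau~\cite{CL12} made the uniform case algorithmic.
Cong and Zhao~\cite{CZ26} recently extended the factor $h(k)$ to weighted $k$-matchoids.
In these two results, the factor depends on the largest edge size.

For coefficients that depend on the individual edge,
Bansal et al.~\cite{BGL12} obtained $|e|+1$ by randomized rounding, and
Brubach et al.~\cite{BSSX20} improved this to $|e|+o(1)$.
Anegg, Angelidakis, and Zenklusen~\cite{AAZ21} obtained $|e|-(|e|-1)x(e)$.
The closest earlier work is that of Bansal and Harris~\cite{BH23}.
They proved the conjecture for hypergraphs whose edges have at most three vertices.
For general hypergraphs, they obtained the coefficient $|e|-\delta(|e|)$,
where $\delta(k)$ is positive but tends to zero.
For edges of size three, their coefficient is better than ours.

Our weight updates are a form of the local ratio technique of
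Bar-Yehuda and Even~\cite{BE85}.
Garg, Jordan, and Svensson~\cite{GJS21} earlier combined that technique with
domination in ordered matroids.
Our first subroutine follows the weighted greedy argument of
Sakai, Togasaki, and Yamazaki~\cite{STY03} for independent sets in graphs
(see also \cite{AAZ21}).
The idea of gaining from the decrease of degrees after a greedy step is due to
Shearer~\cite{S91}, who used it for triangle-free graphs.

\section{Preliminaries}

Let $(V,E)$ be a finite hypergraph with non-empty edges. Parallel edges are allowed.
We write $E_k$ for the set of edges of size $k$, and we define
$E_{\ge k}$ and $E_{>k}$ similarly.
For a function $u$ and a subset $X$ of its domain, we write $u(X) := \sum_{i \in X}u(i)$.

A {\em matching} is a set of pairwise disjoint edges.
A {\em fractional matching} is a function $x \colon E \to \mathbb{R}_+$ such that
$\sum_{e \ni v}x(e) \le 1$ for every vertex $v$.

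\subsection{Problem formulation}

The input consists of $(V,E)$, a weight function $w \colon E \to \mathbb{R}_+$,
and a fractional matching $x$.
After deleting edges if necessary, we may suppose that $x(e) > 0$ for every edge $e$.
Define
\begin{equation*}
\zeta_k :=
\begin{cases}
0 & \mbox{if $k \in \{1,3\}$},\\
(k-1)/8 & \mbox{if $4 \le k \le 7$},\\
1 & \mbox{if $k = 2$ or $k \ge 8$},
\end{cases}
\qquad
g(k) := k - \zeta_k\Big(1-\frac{1}{k}\Big),
\qquad
\alpha_k := 1 - \frac{\zeta_k}{k}.
\end{equation*}
Then $g(k) \ge h(k)$, with equality unless $3 \le k \le 7$.
Our task is to find a matching $M$ such that
\begin{equation} \label{eq:goal}
\sum_{e \in M} g(|e|)\,w(e) \ge \sum_{e \in E} w(e)x(e).
\end{equation}

\subsection{Basics of fractional matchings}

For edges of size two, we use the following theorem.

\begin{lemma}[Edmonds~\cite{E65}] \label{lemma:edmonds}
Let $p$ be a fractional matching of a graph. Suppose that, for every vertex set $U$ of odd
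size, the edges inside $U$ have total $p$-value at most $(|U|-1)/2$.
Then $p$ is a convex combination of matchings.
Moreover, a maximum-weight matching of a graph can be found in polynomial time.
\end{lemma}

Let $\theta_2 := 0$, and let $\theta_k := 2/7$ for $k \neq 2$.
For a vector $a \in (0,1]^k$, put
$A := \sum_i a_i$ and $W := \sum_{i \neq j}a_ia_j$,
where the second sum is over ordered pairs. Define
\begin{equation*}
\Delta_k(a) := \frac{1}{k}\Big((1-\theta_k)(A-1) + \theta_k\frac{W}{A}\Big),
\qquad
\varphi_k(a) := A - \zeta_k\Delta_k(a).
\end{equation*}

\begin{lemma} \label{lemma:phi}
Every vector $a \in (0,1]^k$ satisfies the following.
\begin{description}
\item[(F1)]
$g(k) - \varphi_k(a) = \sum_i (1-a_i)\big(\alpha_k + \zeta_k\theta_k a_i/(kA)\big)$.
\item[(F2)]
$g(k)A/k \le \varphi_k(a) \le g(k)$. If $k \ge 8$, then $\varphi_k(a) \ge 1/(2k)$.
\item[(F3)]
Every partial derivative of $\varphi_k$ at $a$ is at least $1 - \zeta_k(1+\theta_k)/k > 0$.
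\item[(F4)]
$k\Delta_k(a) \le W \min\{1/A,\ (1+\theta_k)/2\}$.
\end{description}
\end{lemma}
\begin{proof}
We omit the subscript $k$.
Put $D := \sum_i a_i(1-a_i)/A \in [0,1]$. Then $W/A = A - 1 + D$, so
\begin{equation*}
k\Delta(a) = A - 1 + \theta D \le W/A,
\qquad
\varphi(a) = \alpha A + \zeta(1 - \theta D)/k.
\end{equation*}
Since $g(k) = \alpha k + \zeta/k$, the second formula gives (F1).
It also gives the upper bound and the last statement in (F2).
The first formula and $W \le (1-1/k)A^2$ give $\varphi(a) \ge g(k)A/k$.
The partial derivatives of $W/A$ are $1 - 2a_i/A + \sum_j a_j^2/A^2 \le 2$,
and (F3) follows.

For (F4), it remains to prove that $k\Delta(a) \le (1+\theta)W/2$.
The function $W - 2(A-1)$ is affine in each variable, and it equals $(j-1)(j-2) \ge 0$
at a $0$-$1$ vector with $j$ ones. Hence $A - 1 \le W/2$, which settles the case $A \ge 1$.
If $A < 1$, then $W \le A$, and so
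$\theta W/A - \theta W \le \theta(1-A) \le (1-\theta)(1-A)$.
This gives $k\Delta(a) \le \theta W$.
\end{proof}

For a subset $F \subseteq E_k$, the {\em load} of a vertex $v$ is
$a_F(v) := \sum_{e \in F,\, v \in e}x(e)$.
For an edge $e \in F$, let $\varphi_F(e)$ and $\Delta_F(e)$ be the values of
$\varphi_k$ and $\Delta_k$ at the vector $(a_F(v))_{v \in e}$.

\section{Algorithm}

\subsection{First subroutine}

This subroutine handles one tie.
Fix an integer $k$ and a function $u \colon E_k \to \mathbb{R}_+$.
For $F \subseteq E_k$ and $b \in F$, define
\begin{equation*}
\Psi(F) := \sum_{e \in F}\frac{u(e)x(e)}{\varphi_F(e)},
\qquad
F_b := \{e \in F \mid e \cap b = \emptyset\}.
\end{equation*}
We denote the output of Algorithm~\ref{alg:pick} by ${\rm Pick}_k(u)$.

\begin{algorithm}[ht]
Set $F := \{e \in E_k \mid u(e) > 0\}$ and $S := \emptyset$.\\
If $k = 2$, then return a matching in $F$ of maximum $u$-weight.\\
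\While{$F \neq \emptyset$}
{
  Choose an edge $b \in F$ that maximizes $u(b) + \Psi(F_b)$.\\
  Set $S := S \cup \{b\}$ and $F := F_b$.
}
Return $S$.
\caption{${\rm Pick}_k(u)$}
\label{alg:pick}
\end{algorithm}

The next three lemmas concern one iteration.
Let $k \neq 2$, and let $F \subseteq E_k$ be a non-empty set on which $u$ is positive.
We consider only the edges of $F$ and the vertices that they cover,
and we write $a(v) := a_F(v)$. Define
\begin{equation*}
z(e) := \frac{u(e)}{\varphi_F(e)}, \qquad
\lambda(e) := x(e)z(e), \qquad
L(v) := \sum_{e \ni v}\lambda(e).
\end{equation*}
Independently for each vertex $v$, let ${\bf e}_v$ be a random edge containing $v$,
equal to $e$ with probability $\lambda(e)/L(v)$. Define
\begin{equation*}
r(v) := \frac{1}{k}\sum_{t \neq v}\Pr[t \in {\bf e}_v]^2.
\end{equation*}
Since $\sum_{t \neq v}\Pr[t \in {\bf e}_v] = k-1$, we have $r(v) < 1$.
For an edge $f$ and a vertex $v \in f$, write $j := |{\bf e}_v \cap f|$ and define
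\begin{gather*}
\ell_f(v) := \frac{L(v)}{a(v)z(f)}, \qquad
\sigma_f(v) := \mathbb{E}\Big[\frac{(j-1)(k-j)}{jk}\Big], \\
P_f(v) := r(v) + (1-r(v))(1-\ell_f(v))^2 + \ell_f(v)\sigma_f(v).
\end{gather*}
All three terms of $P_f(v)$ are non-negative.
For distinct vertices $v,v' \in f$, define
\begin{equation*}
Z_f(v,v') := \Pr\big[\,{\bf e}_v \cap f = \{v\},\ {\bf e}_{v'} \cap f = \{v'\},\
{\bf e}_v \cap {\bf e}_{v'} = \emptyset\,\big].
\end{equation*}
Finally, let $\Pi_f$ be the sum of $a(v)a(v')\ell_f(v)\ell_f(v')Z_f(v,v')$ over the
ordered pairs of distinct vertices of $f$. Equivalently,
\begin{equation} \label{eq:pi}
z(f)^2\,\Pi_f = \sum \big\{\lambda(e)\lambda(b) \bigm|
(e,b) \in F \times F,\ e \cap b = \emptyset,\ |e \cap f| = |b \cap f| = 1\big\}.
\end{equation}

\begin{lemma} \label{lemma:identity}
With the left-hand sum taken over ordered pairs, including those with $e = f$,
\begin{equation*}
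\sum_{e \cap f \neq \emptyset}\lambda(e)\lambda(f)
= \sum_{f}x(f)z(f)^2\sum_{v \in f}a(v)\big(1 - P_f(v)\big).
\end{equation*}
\end{lemma}
\begin{proof}
For intersecting edges $e,f$ with $j = |e \cap f|$, we use the identity
\begin{equation*}
1 = j - \frac{j(j-1)}{k} - \frac{(j-1)(k-j)}{k}.
\end{equation*}
Multiply it by $\lambda(e)\lambda(f)$ and sum over all intersecting pairs.
The three terms on the right give, respectively,
\begin{equation*}
\sum_v L(v)^2, \qquad \sum_v r(v)L(v)^2, \qquad
\sum_f x(f)z(f)^2\sum_{v \in f}a(v)\ell_f(v)\sigma_f(v).
\end{equation*}
Moreover, every vertex $v$ satisfies
\begin{equation*}
\sum_{f \ni v}x(f)z(f)^2a(v)\big(1 - (1-\ell_f(v))^2\big)
= \sum_{f \ni v}\Big(2\lambda(f)L(v) - \frac{x(f)L(v)^2}{a(v)}\Big) = L(v)^2.
\end{equation*}
Substituting this expression for $L(v)^2$ in the first two sums proves the lemma.
\end{proof}

The next lemma is the central estimate. Informally, if the edges through $v$ usually meet
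the edges through $v'$, then the edges through one of these vertices overlap heavily.
Put $\gamma := 1.13$.

\begin{lemma} \label{lemma:pair}
Let $k \ge 4$, and let $v,v'$ be distinct vertices of an edge $f$.
Write $P,\ell$ for $P_f(v),\ell_f(v)$, write $P',\ell'$ for $P_f(v'),\ell_f(v')$,
and write $Z$ for $Z_f(v,v')$. Then
\begin{equation*}
\frac{P+P'}{2} + \frac{\sqrt{PP'}}{k-1} + \frac{\zeta_k\gamma^2}{k-1}\,\ell\ell'Z
\ge \frac{\zeta_k}{k}.
\end{equation*}
\end{lemma}
\begin{proof}
Put $\varepsilon := 2\zeta_k/(k-1)$. Then $\varepsilon \le 2/7$.
Let $j := |{\bf e}_v \cap f|$ and $m := \Pr[j \ge 2]$.
Let $y$ be the vector indexed by $V \setminus f$ with entries
$y(t) := \Pr[j = 1,\ t \in {\bf e}_v]$.

\begin{claim} \label{claim:vertex}
There are non-negative numbers $\rho, n, d$ such that $\rho \le \gamma\ell$,
$\rho(1-m) = 1 - n - d$, and
\begin{equation*}
P \ge \zeta_k Q + \varepsilon d, \quad \mbox{where} \quad
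Q := \frac{\|\rho y\|^2 + (k-1)n^2}{k}.
\end{equation*}
\end{claim}
\begin{proof}
If $r(v) \ge \varepsilon$, then $P \ge \varepsilon$, and we take $\rho = n = 0$ and $d = 1$.

Suppose that $r(v) < \varepsilon$. Take
\begin{equation*}
\rho := \min\{1,\gamma\ell\}, \qquad
n := \frac{\mathbb{E}[j-1]}{k-1}, \qquad
d := \rho(m-n) + (1-\rho)(1-n).
\end{equation*}
Since $n \le m \le 1$, we have $d \ge 0$. A direct expansion gives $\rho(1-m) = 1-n-d$.
We bound the three terms of $P$ in turn.

The $k-1$ probabilities $\Pr[t \in {\bf e}_v]$ with $t \in f \setminus \{v\}$ have mean $n$,
so their squares sum to at least $(k-1)n^2$.
For $t \notin f$, we have $\Pr[t \in {\bf e}_v] \ge y(t)$.
Hence $r(v) \ge Q \ge \zeta_k Q$.

The polynomial $2.5(1-\ell)^2 - (1-\gamma\ell) = 2.5\ell^2 - 3.87\ell + 1.5$
has discriminant $14.9769 - 15 < 0$. Hence $2.5(1-\ell)^2 \ge 1 - \rho$, and
\begin{equation*}
(1-r(v))(1-\ell)^2 \ge \tfrac{5}{7}(1-\ell)^2 \ge \tfrac{2}{7}(1-\rho)
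\ge \varepsilon(1-\rho)(1-n).
\end{equation*}

When $j \ge 2$, we have $(j-1)/j \ge 1/2$. Therefore
\begin{equation*}
\sigma_f(v) \ge \frac{\mathbb{E}[(k-j){\bf 1}_{j \ge 2}]}{2k} = \frac{(k-1)(m-n)}{2k}.
\end{equation*}
Since $(k-1)/(2k) \ge 3/8 > \varepsilon\gamma$, this gives
$\ell\sigma_f(v) \ge \varepsilon\rho(m-n)$.
The claim is the sum of the three bounds.
\end{proof}

Apply Claim~\ref{claim:vertex} also to $v'$, and mark the resulting objects with primes.
Put $I := \langle \rho y, \rho'y' \rangle$.
Two edges that meet $f$ exactly in $v$ and exactly in $v'$ can intersect only outside $f$.
The union bound thus gives $Z \ge (1-m)(1-m') - \langle y,y' \rangle$, and so
\begin{equation*}
\gamma^2\ell\ell'Z \ge \rho\rho'Z \ge (1-n-d)(1-n'-d') - I
\ge (1-n)(1-n') - d - d' - I.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
k\,\frac{Q+Q'}{2} \ge I + (k-1)\frac{n^2+n'^2}{2},
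\qquad
k\sqrt{QQ'} \ge I + (k-1)nn'.
\end{equation*}
We insert these bounds, together with $P \ge \zeta_kQ + \varepsilon d$ and
$P' \ge \zeta_kQ' + \varepsilon d'$, into the left-hand side of the lemma.
Under the square root we use only $PP' \ge \zeta_k^2QQ'$.
The terms in $I$, $d$, and $d'$ cancel.
What is left is $\zeta_k/(k(k-1))$ times
\begin{align*}
& (k-1)^2\,\frac{n^2+n'^2}{2} + (k-1)nn' + k(1-n)(1-n') \\
& \qquad = k - 1 + \Big(k\,\frac{n+n'}{2} - 1\Big)^2 + (k^2-4k+2)\Big(\frac{n-n'}{2}\Big)^2.
\end{align*}
For $k \ge 4$, this is at least $k-1$.
\end{proof}

Define $\tau := \big(1 - \zeta_k(1+\theta_k)/k\big)/g(k)$.

\begin{lemma} \label{lemma:local}
Every edge $f \in F$ satisfies
$\sum_{v \in f}a(v)P_f(v) + \tau\Pi_f \ge \zeta_k\Delta_F(f)$.
\end{lemma}
\begin{proof}
The left-hand side is non-negative, so we may suppose that $k \ge 4$ and $\Delta_F(f) > 0$.
Let $A$ and $W$ be the quantities associated with the vector $(a(v))_{v \in f}$.
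Multiply the inequality of Lemma~\ref{lemma:pair} by $a(v)a(v')$,
and sum over the ordered pairs of distinct vertices of $f$.
The first term gives $\sum_v a(v)(A-a(v))P_f(v)$.
The second term gives at most $\sum_v a(v)^2P_f(v)$, because
$2a(v)a(v')\sqrt{PP'} \le a(v)^2P + a(v')^2P'$. Thus
\begin{equation*}
A\sum_{v \in f}a(v)P_f(v) + \frac{\zeta_k\gamma^2}{k-1}\,\Pi_f \ge \frac{\zeta_kW}{k}.
\end{equation*}
Now multiply by $k\Delta_F(f)/W$, which is at most $\min\{1/A,\ 9/14\}$ by (F4).
Since $9\gamma^2/14 < 0.821$, it suffices to check that $(k-1)\tau/\zeta_k \ge 0.821$.
If $k \ge 8$, then
\begin{equation*}
\frac{(k-1)\tau}{\zeta_k} = 1 - \frac{9k-2}{7(k^2-k+1)} \ge \frac{47}{57} > 0.824,
\end{equation*}
since the subtracted fraction decreases with $k$.
If $4 \le k \le 7$, then $\zeta_k/k < 1/8$ and $g(k) \le 7$, so
$(k-1)\tau/\zeta_k = 8\tau \ge 8(1 - 9/56)/7 > 0.95$.
\end{proof}

\begin{lemma} \label{lemma:pick}
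For every $k \ge 1$ and every $u \colon E_k \to \mathbb{R}_+$,
the set ${\rm Pick}_k(u)$ is a matching consisting of edges of positive weight,
and its weight is at least $\Psi(E_k)$.
\end{lemma}
\begin{proof}
Only the bound on the weight needs a proof.
By (F3), deleting the edges of weight zero does not decrease $\Psi$.

Suppose first that $k = 2$. An edge $e = \{v,v'\}$ of $F$ has
$\varphi_F(e) = (1 + a_F(v) + a_F(v'))/2$.
Put $p(e) := x(e)/\varphi_F(e)$.
Since $\varphi_F(e) \ge a_F(v)$ for each $v \in e$, the function $p$ is a fractional matching.
By convexity,
\begin{equation*}
\frac{1}{\varphi_F(e)} \le \frac{1}{1+2a_F(v)} + \frac{1}{1+2a_F(v')}.
\end{equation*}
Hence the edges inside a set $U$ with $|U| \ge 3$ have total $p$-value at most
\begin{equation*}
\sum_{v \in U}\frac{a_F(v)}{1+2a_F(v)} \le \frac{|U|}{3} \le \frac{|U|-1}{2}.
\end{equation*}
By Lemma~\ref{lemma:edmonds}, some matching has weight at least
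$\sum_e u(e)p(e) = \Psi(F)$.

Now let $k \neq 2$. It suffices to show that, in every iteration,
some edge $b \in F$ satisfies $u(b) + \Psi(F_b) \ge \Psi(F)$.
Let $b \in F$ and $e \in F_b$.
On passing from $F$ to $F_b$, no load increases, and the total load on the vertices of $e$
decreases by $\sum_{f \cap b \neq \emptyset}x(f)|e \cap f|$.
By (F2) and (F3),
\begin{equation*}
\frac{u(e)x(e)}{\varphi_{F_b}(e)} - \lambda(e)
= \lambda(e)\,\frac{\varphi_F(e) - \varphi_{F_b}(e)}{\varphi_{F_b}(e)}
\ge \tau\lambda(e)\sum_{f \cap b \neq \emptyset}x(f)|e \cap f|.
\end{equation*}
Since $\Psi(F) = \lambda(F)$ and $u(b) = \varphi_F(b)z(b)$, it follows that
\begin{equation*}
u(b) + \Psi(F_b) - \Psi(F) \ge \varphi_F(b)z(b)
+ \tau\sum_{e \in F_b}\lambda(e)\sum_{f \cap b \neq \emptyset}x(f)|e \cap f|
- \sum_{e \cap b \neq \emptyset}\lambda(e).
\end{equation*}
Multiply by $\lambda(b)$ and sum over $b \in F$.
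We bound the middle term by \eqref{eq:pi} and rewrite the last term by
Lemma~\ref{lemma:identity}. The result is
\begin{equation*}
\sum_{b}\lambda(b)\big(u(b) + \Psi(F_b) - \Psi(F)\big)
\ge \sum_f x(f)z(f)^2\Big(\sum_{v \in f}a(v)P_f(v) + \tau\Pi_f - \zeta_k\Delta_F(f)\Big).
\end{equation*}
The right-hand side is non-negative by Lemma~\ref{lemma:local}.
Since every $\lambda(b)$ is positive, the required edge exists.
\end{proof}

\subsection{Second subroutine}

This subroutine deletes tails.
Let $M$ and $S$ be matchings with no common edge, and let $u$ be a non-negative
weight function.
A {\em circuit} is a pair of intersecting edges $f \in M$ and $e \in S$.
Its {\em tail} is $f$ if $u(f) \le u(e)$, and is $e$ otherwise.
We define ${\rm Merge}(M,S,u)$ to be the set obtained from $M \cup S$ by removing
the tail of every circuit.

\begin{lemma} \label{lemma:merge}
The set ${\rm Merge}(M,S,u)$ is a matching of weight at least
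\begin{equation*}
u(M) + \sum_{e \in S}\Big(u(e) - \sum_{f \in M,\ f \cap e \neq \emptyset}\min\{u(e),u(f)\}\Big).
\end{equation*}
\end{lemma}
\begin{proof}
Every intersecting pair in $M \cup S$ is a circuit and loses one of its edges.
The tail of a circuit $\{e,f\}$ has weight $\min\{u(e),u(f)\}$.
\end{proof}

\subsection{Description of algorithm}

Let $K$ be the largest size of an edge.
For each edge $e \in E_k$, define $p(e) := x(e)/\varphi_{E_k}(e)$.
Algorithm~\ref{alg:main} first visits the ties in increasing order of size and
reduces the weights of the larger edges.
It then builds the matching in the opposite order.

\begin{algorithm}[ht]
Set $u_1(e) := g(|e|)w(e)$ for each $e \in E$.\\
\For{$k = 1,2,\ldots,K$ \textup{and each} $f \in E_{>k}$}
{
  Set $c_k(f) := \sum_{e \in E_k}|e \cap f|\,p(e)\min\{u_k(e),u_k(f)\}$.\\
  Set $u_{k+1}(f) := \max\{0,\ u_k(f) - c_k(f)\}$.
}
Set $M_{K+1} := \emptyset$.\\
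\For{$k = K,K-1,\ldots,1$}
{
  Set $N_k := \{f \in M_{k+1} \mid u_{k+1}(f) > 0\}$.\\
  For each $e \in E_k$, set
  $\bar{u}_k(e) := \max\big\{0,\ u_k(e) - \sum_{f \in N_k,\, f \cap e \neq \emptyset}\min\{u_k(e),u_k(f)\}\big\}$.\\
  Set $S_k := {\rm Pick}_k(\bar{u}_k)$ and $M_k := {\rm Merge}(N_k,S_k,u_k)$.
}
Return $M_1$.
\caption{Algorithm for finding a matching that satisfies \eqref{eq:goal}}
\label{alg:main}
\end{algorithm}

By Lemmas~\ref{lemma:pick} and \ref{lemma:merge}, each $M_k$ is a matching in $E_{\ge k}$.
The number of arithmetic operations is polynomial in $|V|+|E|$.
For rational input, every weight that occurs lies between $0$ and $\max_e u_1(e)$,
and its denominator divides the product of the denominators of all values $u_1(e)$ and $p(e)$.
Hence the running time is polynomial.

\section{Correctness}

We first compare the weights of consecutive matchings.

\begin{lemma} \label{lemma:step}
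For $1 \le k \le K$, we have
$u_k(M_k) \ge u_{k+1}(M_{k+1}) + \sum_{e \in E_k}p(e)u_k(e)$.
\end{lemma}
\begin{proof}
Since $\bar{u}_k$ is positive on $S_k$, Lemma~\ref{lemma:merge} gives
$u_k(M_k) \ge u_k(N_k) + \bar{u}_k(S_k)$.
By Lemma~\ref{lemma:pick} and the definitions of $\bar{u}_k$ and $c_k$,
\begin{equation*}
\bar{u}_k(S_k) \ge \sum_{e \in E_k}p(e)\bar{u}_k(e) \ge \sum_{e \in E_k}p(e)u_k(e) - c_k(N_k).
\end{equation*}
Finally, $u_k(N_k) - c_k(N_k) = u_{k+1}(N_k) = u_{k+1}(M_{k+1})$.
\end{proof}

For a vertex $v$, let $s_k(v) := 1 - \sum_{e \in E_{\ge k},\, v \in e}x(e)$
be the capacity left unused by the edges of size at least $k$.
For an edge $f \in E_{\ge k}$, define
\begin{equation*}
\beta_k(f) :=
\begin{cases}
1 + \alpha_ks_k(f)/g(k) & \mbox{if $|f| = k$},\\
1 & \mbox{if $|f| > k$},
\end{cases}
\end{equation*}
where $s_k(f) = \sum_{v \in f}s_k(v)$. Thus $\beta_k(f) \ge 1$.
Write $a_k := a_{E_k}$, and put $A(e) := \sum_{v \in e}a_k(v)$ for $e \in E_k$.
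For an edge $f \in E_{>k}$, define
\begin{equation*}
B_k(f) := \frac{1}{g(k)}\sum_{v \in f}\ \sum_{e \in E_k,\, v \in e}
p(e)u_k(e)\Big(\alpha_k + \frac{\zeta_k\theta_ka_k(v)}{kA(e)}\Big).
\end{equation*}
As we shall see, $x(f)B_k(f)$ is the surplus that the edges of size $k$ gain from
the capacity occupied by $f$.
The following lemma says that this surplus covers the reduction of the weight of $f$.

\begin{lemma} \label{lemma:charge}
For every $k$ and every edge $f \in E_{>k}$,
\begin{equation*}
g(|f|)B_k(f) + \beta_{k+1}(f)u_{k+1}(f) \ge u_k(f).
\end{equation*}
\end{lemma}
\begin{proof}
We have $B_k(f) \ge \alpha_kc_k(f)/g(k)$ and $u_{k+1}(f) \ge u_k(f) - c_k(f)$.
The lemma therefore holds whenever
\begin{equation} \label{eq:easy}
g(|f|) \ge \frac{g(k)}{\alpha_k} = k + \frac{\zeta_k}{k-\zeta_k}.
\end{equation}
The right-hand side equals $k$ for $k \in \{1,3\}$, and it equals $3 = g(3)$ for $k = 2$.
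For $4 \le k \le 7$, it equals $k + (k-1)/(7k+1) \le k + 1/(k+1) = h(k+1)$.
For $k \ge 8$, it is less than $k+1$.
Since $g(|f|) \ge h(|f|)$, inequality \eqref{eq:easy} holds unless $k \ge 8$ and $|f| = k+1$.

Consider this remaining case, in which $g(k) = h(k)$ and $g(|f|) = h(k+1)$.
There is nothing to prove if $u_k(f) = 0$, so we scale $u_k$ to have $u_k(f) = 1$.
Put $c := c_k(f)$ and $\delta := 2/(k^3+1)$.

\begin{claim} \label{claim:quadratic}
$h(k+1)B_k(f) \ge c - \delta c(1-c)$.
\end{claim}
\begin{proof}
For $e \in E_k$, put $\varphi(e) := \varphi_{E_k}(e)$ and $q(e) := \min\{u_k(e),1\}$.
For $v \in f$, put $c_v := \sum_{e \ni v}p(e)q(e)$.
Here and below, $e$ ranges over $E_k$. Then $c = \sum_{v \in f}c_v$.
By the Cauchy--Schwarz inequality, $q(e)^2 \le u_k(e)$, and (F2),
\begin{equation*}
c_v^2 \le a_k(v)\sum_{e \ni v}\frac{x(e)q(e)^2}{\varphi(e)^2}
\le \sum_{e \ni v}p(e)u_k(e)\frac{a_k(v)}{\varphi(e)}
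\le \frac{k}{h(k)}\sum_{e \ni v}p(e)u_k(e)\frac{a_k(v)}{A(e)}.
\end{equation*}
Since $\sum_{v \in f}c_v^2 \ge c^2/(k+1)$, we obtain
\begin{equation*}
h(k+1)B_k(f) \ge \frac{h(k+1)\alpha_k}{h(k)}\,c + \frac{\theta_kh(k+1)}{k^2(k+1)}\,c^2.
\end{equation*}
The coefficient of $c$ is $(k^3-1)/(k^3+1) = 1 - \delta$.
The coefficient of $c^2$ is at least $\delta$ exactly when
$\theta_k \ge 2k^2(k+1)/(k^4+k^2+1)$.
This holds because $2(k+1)/k^2 \le 9/32 < 2/7$ for $k \ge 8$.
\end{proof}

If $c \ge 1$, then Claim~\ref{claim:quadratic} already gives $h(k+1)B_k(f) \ge 1$.
Suppose that $c < 1$. Then $u_{k+1}(f) = 1-c$, and it suffices to prove that
$\beta_{k+1}(f) - 1 \ge \delta c$.
By (F2), we have $p(e) \le 2kx(e)$ for $e \in E_k$.
Hence $c \le 2k\sum_{v \in f}a_k(v) \le 2ks_{k+1}(f)$. Consequently,
\begin{equation*}
\beta_{k+1}(f) - 1 = \frac{k\,s_{k+1}(f)}{k^2+k+1} \ge \frac{c}{2(k^2+k+1)} \ge \delta c,
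\end{equation*}
where the last step uses $k^3 + 1 \ge 4(k^2+k+1)$.
\end{proof}

\begin{lemma} \label{lemma:induction}
For $1 \le k \le K+1$,
\begin{equation*}
u_k(M_k) \ge \sum_{f \in E_{\ge k}}\frac{\beta_k(f)u_k(f)x(f)}{g(|f|)}.
\end{equation*}
\end{lemma}
\begin{proof}
We use downward induction on $k$. Both sides vanish for $k = K+1$.
Let $k \le K$. For $e \in E_k$, we have
$p(e) = x(e)/g(k) + p(e)(g(k) - \varphi_{E_k}(e))/g(k)$.
Expand the last factor by (F1), and substitute
\begin{equation*}
1 - a_k(v) = s_k(v) + \sum_{f \in E_{>k},\, v \in f}x(f).
\end{equation*}
In the terms that contain $s_k(v)$, we keep only the summand $\alpha_k$ of (F1) and use
$p(e) \ge x(e)/g(k)$. This yields
\begin{equation*}
\sum_{e \in E_k}p(e)u_k(e) \ge \sum_{e \in E_k}\frac{\beta_k(e)u_k(e)x(e)}{g(k)}
+ \sum_{f \in E_{>k}}x(f)B_k(f).
\end{equation*}
By Lemma~\ref{lemma:step} and the induction hypothesis,
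\begin{equation*}
u_k(M_k) \ge \sum_{e \in E_k}\frac{\beta_k(e)u_k(e)x(e)}{g(k)}
+ \sum_{f \in E_{>k}}\frac{x(f)}{g(|f|)}\Big(g(|f|)B_k(f) + \beta_{k+1}(f)u_{k+1}(f)\Big).
\end{equation*}
Lemma~\ref{lemma:charge} bounds the last bracket from below by $u_k(f) = \beta_k(f)u_k(f)$.
\end{proof}

\begin{theorem} \label{theorem:main}
For every hypergraph, every non-negative weight function $w$, and every fractional
matching $x$, Algorithm~\ref{alg:main} finds in polynomial time a matching $M$ with
\begin{equation*}
\sum_{e \in M}g(|e|)\,w(e) \ge \sum_{e \in E}w(e)x(e).
\end{equation*}
In particular, the F\"uredi--Kahn--Seymour conjecture holds for every hypergraph
that has no edge of size $3,4,5,6$, or $7$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lemma:induction} with $k = 1$, and use $\beta_1(e) \ge 1$ and
$u_1(e) = g(|e|)w(e)$.
The last statement holds because $g(k) = h(k)$ for $k \le 2$ and for $k \ge 8$.
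\end{proof}

\appendix

\section{The Polyhedral Form and Tightness}

Theorem~\ref{theorem:main} has an equivalent form without weights:
for every fractional matching $x$, there is a random matching that contains each edge $e$
with probability exactly $x(e)/g(|e|)$.
Indeed, suppose that the vector $(x(e)/g(|e|))_{e \in E}$ lies outside the convex hull
of the matchings. This polytope is down-closed, so the vector is separated from it by a
non-negative function $u$.
The weights $w(e) := u(e)/g(|e|)$ then contradict Theorem~\ref{theorem:main}.

The coefficient $h(k)$ cannot be lowered when a projective plane of order $k-1$ exists,
which is the case whenever $k-1$ is a prime power~\cite{F81}.
Such a plane has $k^2-k+1$ lines of size $k$, and any two of them intersect.
Giving every line the value $1/k$ defines a fractional matching of size $h(k)$,
whereas a matching contains at most one line.

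\end{document}
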